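# Essential maps with small 3-dilation, without the image of J

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guth proved that for every $N\ge2$ there are infinitely many $M$ for which homotopically non-trivial maps $S^M\to S^N$ can have arbitrarily small 3-dilation. His proof rests on deep results of Adams and Curtis. We give a short proof that needs only the first $p$-torsion class of $S^3$, one Adem relation, and homotopy excision for cubes. It also gives examples of odd order.

## 1. Introduction

The *$k$-dilation* of a smooth map $F$ between unit spheres is
$$\operatorname{Dil}_kF=\sup|\Lambda^k dF|=\sup|dF(v_1)\wedge\dots\wedge dF(v_k)|,$$
where $v_1,\dots,v_k$ are unit tangent vectors at a common point. Tsui and Wang [TW], sharpening a result of Gromov, showed that a map $S^M\to S^N$ with $M\geq 2$ and $\operatorname{Dil}_2<1$ is null-homotopic. Guth showed that 3-dilation behaves differently.

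**Theorem A** (Guth [G1]). *For every $N\ge2$ there are infinitely many $M$ such that there are homotopically non-trivial maps $S^M\to S^N$ with arbitrarily small 3-dilation.*

### The known proof

By folding a long thin box into a sphere, Guth shows that $\Sigma^q a$ has representatives with arbitrarily small 3-dilation whenever $a\in\pi_m(S^2)$ and $m>2q$. The hard part is to find infinitely many classes on $S^2$ that survive suspension. For this he quotes Adams's work on the $J$-homomorphism [A], which uses real $K$-theory and Bott periodicity. He also quotes Curtis's desuspension results [C], which use an unstable Adams spectral sequence.

I know of no other proof of Theorem A. Guth's later h-principle [G2] requires $k>(M+1)/2$, so for $k=3$ it applies only when $M\le4$.

### What is new

We prove the following explicit form of Theorem A. The case $N=2$ is immediate and is treated in §4.

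**Theorem B.** *Let $N\ge3$, and let $p\ge5$ be a prime with $p>2N-4$. Then $\pi_{N+4p-5}(S^N)$ contains a non-zero class that has smooth representatives with arbitrarily small 3-dilation.*

The new observation is that the class need not desuspend to $S^2$. It is enough that it be a family of *non-surjective* maps to $S^3$ with few parameters, and homotopy excision supplies such families (Lemmas 2 and 3). This makes odd torsion available. Instead of building a periodic family at the prime 2, we use a single three-cell complex and let the prime vary.

The simplification is that the deep step of the known proof disappears. We use no $K$-theory, periodicity theorem, $J$-homomorphism, Adams spectral sequence or table of homotopy groups, and no lemma from [G1].

Two ingredients are not new. The class is Toda's $\alpha_2$ [T, Ch. XIII], and its detection by an Adem relation is classical. The rescaling idea in Lemma 4 is Guth's, here carried out by one explicit formula. We prove both in full.

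### The three facts we use

Cohomology has coefficients in $\mathbb Z/p$, with $p$ an odd prime. We write $\beta$ for the Bockstein and $P^i$ for the Steenrod powers. All three facts date from the 1950s.

**(F1) The first $p$-torsion class** ([S]; [SE, Ch. VI]). There is a class $\alpha\in\pi_{2p}(S^3)$ of order $p$ such that $P^1\colon H^3\to H^{2p+1}$ is non-zero in $S^3\cup_\alpha e^{2p+1}$.

**(F2) An Adem relation** ([H, §4.L]). $P^1\beta P^1=\beta P^2+P^2\beta$.

**(F3) Homotopy excision for cubes** ([BW]; see [Go, §2] or [M, Theorem 1.1] for this formulation). Let $T\mapsto X_T$, for $T\subseteq\{0,\dots,s\}$, be a cubical diagram of spaces whose square faces are homotopy pushouts. If each map $X_\emptyset\to X_{\{i\}}$ is 2-connected, then
$$X_\emptyset\longrightarrow\operatorname*{holim}_{T\ne\emptyset}X_T$$
is $(s+2)$-connected.

For $s=1$, (F3) is the usual Blakers–Massey theorem. The proof of the general case in [Go] uses general position and formal properties of diagrams.

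### Conventions

We write $S^n=\mathbb R^n\cup\{\infty\}$, with the round metric and base point $\infty$. A map $\mathbb R^M\to S^N$ is *compactly supported* if it equals $\infty$ outside a compact set. It then represents a class in $\pi_M(S^N)$.

A based map $g\colon\Sigma^sY\to S^3$ is a family of based maps $g_t\colon Y\to S^3$, indexed by $t$ in the simplex $\Delta^s$, with $g_t\equiv\infty$ for $t\in\partial\Delta^s$. We call the $g_t$ its *slices*.

## 2. The homotopy class

Let $p\ge5$ be prime. Let $Y=S^p\cup e^{p+1}$ be the mapping cone of a map $\mathbf p\colon S^p\to S^p$ of degree $p$. Since $p\alpha=0$, the map $\alpha$ extends to
$$g\colon\Sigma^pY=S^{2p}\cup e^{2p+1}\longrightarrow S^3 .$$

Put $\alpha'=\Sigma^{p-3}\alpha\colon S^{3p-3}\to S^p$. As $\alpha'$ is a suspension, $\mathbf p\circ\alpha'$ represents $p\alpha'=0$. Define
$$h\colon S^{3p-2}\longrightarrow Y$$
as follows. On one hemisphere it is the cone on $\alpha'$, mapping to the cell $e^{p+1}$. On the other it is a null-homotopy of $\mathbf p\circ\alpha'$ in $S^p$. The composite of $h$ with $Y\to Y/S^p=S^{p+1}$ represents $\pm\Sigma\alpha'$.

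**Lemma 1.** *For every $N\ge3$, the class $\Sigma^{N-3}(g\circ\Sigma^ph)\in\pi_{N+4p-5}(S^N)$ is non-zero.*

*Proof.* Let $A=Y\cup_he^{3p-1}$. The map $\beta\colon H^p(A)\to H^{p+1}(A)$ is an isomorphism, because $e^{p+1}$ is attached with degree $p$. The map $P^1\colon H^{p+1}(A)\to H^{3p-1}(A)$ is an isomorphism by (F1), because $A/S^p$ is the mapping cone of $\pm\Sigma\alpha'$.

Suppose the class is zero. Put $q=p+N-3$ and $d=2p-2$. Then $\Sigma^{N-3}g\colon\Sigma^qY\to S^N$ extends to a map $\Sigma^qA\to S^N$. Let $Z$ be the mapping cone of this extension. Its reduced cohomology is $\mathbb Z/p$ in the degrees
$$N,\qquad N+d,\qquad N+d+1,\qquad N+2d+1,$$
and zero otherwise. Let $\iota$ generate $H^N(Z)$.

The space $Z$ contains the mapping cone of $\Sigma^{N-3}\alpha$, so $P^1\iota\ne0$. Since $Z/S^N=\Sigma^{q+1}A$, the first paragraph gives $P^1\beta P^1\iota\neq0$. But $\beta\iota\in H^{N+1}(Z)=0$ and $P^2\iota\in H^{N+2d}(Z)=0$. This contradicts (F2). ∎

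## 3. Making the 3-dilation small

We first make the slices non-surjective, then lower their rank to 2, and finally shrink them. Fix $s\ge1$, and put $y_i=(0,0,i)\in\mathbb R^3\subset S^3$ for $0\le i\le s$.

**Lemma 2.** *Let $Y$ be any finite based CW complex of dimension at most $s+2$. Every based map $g\colon\Sigma^sY\to S^3$ is homotopic to one in which each slice omits at least one of $y_0,\dots,y_s$.*

*Proof.* Put $X_T=S^3\setminus\{y_i:i\notin T\}$. Each square face of this cube consists of two open sets, their intersection and their union, so it is a homotopy pushout. Each inclusion $X_\emptyset\to X_{\{i\}}$ fills a puncture in a 3-manifold, so it is 2-connected.

The homotopy limit in (F3) is the space of maps $\Delta^s\to S^3$ that send the face spanned by $T$ into $X_T$, for every non-empty $T$. In barycentric coordinates it is
$$H=\{\sigma\colon\Delta^s\to S^3\ :\ \sigma(t)\ne y_i\text{ whenever }t_i=0\}.$$
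By (F3), the inclusion $X_\emptyset\to H$ of the constant maps is $(s+2)$-connected.

Regard $g$ as a based map $Y\to H$. Since $\dim Y\le s+2$, it is based homotopic in $H$ to a map into $X_\emptyset$. This homotopy is a family of based maps $Y\to S^3$ indexed by the prism $\Delta^s\times[0,1]$.

On the bottom of the prism the family is $g$. On the side $t_i=0$ its members omit $y_i$, and on the top they omit every $y_i$. The sides and top together form an $s$-disc, which is homotopic in the prism to the bottom, relative to their common boundary. The family on this disc is the required map. ∎

**Lemma 3.** *Let $f\colon\mathbb R^m\times\mathbb R^s\to S^3$ be continuous and compactly supported, and suppose that each $f(\cdot,t)$ omits some $y_i$. For every $N\ge3$, the class $\Sigma^{N-3}[f]$ has a smooth compactly supported representative*
$$F\colon\mathbb R^m\times\mathbb R^{s+N-3}\to S^N$$
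*whose derivative $\partial_xF$ along $\mathbb R^m$ has rank at most 2 everywhere.*

*Proof.* By compactness, $\max_i\operatorname{dist}\big(y_i,f(\mathbb R^m\times\{t\})\big)$ has a positive lower bound independent of $t$. The hypothesis therefore survives a small uniform perturbation, and we may assume that $f$ is smooth.

Write points of $\mathbb R^3$ as $(z,u)\in\mathbb R^2\times\mathbb R$. For small $\delta\in(0,1)$, the open sets
$$U_i=\big\{t:\ f(\cdot,t)\text{ omits the set }\{|z|\le\delta,\ |u-i|\le\delta\}\big\}$$
cover $\mathbb R^s$. Take a smooth partition of unity $(\lambda_i)$ subordinate to them. Take a smooth function $\chi\colon\mathbb R\to\mathbb R$ with $\chi(u)=\operatorname{sign}u$ for $|u|\ge\delta$, and put
$$\psi_t(u)=\sum_{i=0}^s\lambda_i(t)\,\chi(u-i).$$
Let $\kappa\colon S^N\to S^N$ be a smooth map of degree one that equals $\infty$ outside the ball of radius $\delta$ about $0\in\mathbb R^N$. For $w\in\mathbb R^{N-3}$ define
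$$F(x,t,w)=\kappa\big(z,\psi_t(u),w\big)\qquad\text{if }f(x,t)=(z,u),$$
and $F(x,t,w)=\infty$ if $f(x,t)=\infty$.

For $|u|\ge s+1$ we have $\psi_t(u)=\operatorname{sign}u$. So $F=\infty$ unless $|z|,|w|\le\delta$ and $|u|\le s+1$. Hence $F$ is smooth and compactly supported. The same bounds hold if $\psi_t(u)$ is replaced by $(1-r)\psi_t(u)+ru$ with $0\le r\le1$. This gives a homotopy from $F$ to $\kappa(f(x,t),w)$, which represents $\Sigma^{N-3}[f]$.

Where $f=\infty$ or $|z|>\delta$, the map $F$ is locally constant. At any other point, each $i$ satisfies $\lambda_i(t)=0$ or $|u-i|>\delta$, so $\psi_t'(u)=0$. There $\partial_xF$ factors through $\partial_xz$, which has rank at most 2. ∎

**Lemma 4.** *Let $F\colon\mathbb R^m\times\mathbb R^q\to S^N$ be smooth and compactly supported, with $\operatorname{rank}\partial_xF\le2$ everywhere. If $m>2q>0$, then $[F]\in\pi_{m+q}(S^N)$ has smooth representatives with arbitrarily small 3-dilation.*

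*Proof.* We may assume that $F$ has compact support in the open cube $Q=(0,1)^{m+q}$. Fix a smooth embedding in $S^{m+q}$ of the compact flat manifold
$$W=(\mathbb R/\mathbb Z)^{3q}\times[0,3]^{m-2q}.$$
One exists because every torus embeds in Euclidean space as a hypersurface. The embedding changes lengths of tangent vectors by a bounded factor.

Let $b\ge2$ be an integer, and put
$$n=b^q,\qquad \ell(t)=\sum_{j=1}^qb^{1-j}t_j,\qquad \mathbf 1=(1,\dots,1)\in\mathbb R^{m-2q}.$$
Split $x=(x',x'',x''')\in\mathbb R^q\times\mathbb R^q\times\mathbb R^{m-2q}$, and define $\Phi\colon Q\to W$ by
$$\Phi(x,t)=\Big(bn^2t,\ \ bnt+\frac{x'}n,\ \ bt+\frac{x''}n,\ \ \ell(t)\mathbf 1+\frac{x'''}n\Big).$$
The first three blocks are taken modulo 1.

*The map $\Phi$ is injective.* Let $(\xi,\tau)$ be the difference of two points with the same image. All its coordinates lie in $(-1,1)$.

The first block gives $bn\tau\in\frac1n\mathbb Z^q$. By the second block, each coordinate of $bn\tau$ is at distance less than $1/n$ from an integer, so $bn\tau\in\mathbb Z^q$. In the same way, the third block gives $k:=b\tau\in\mathbb Z^q$.

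Now $\ell(\tau)=\sum k_jb^{-j}$ lies in $\frac1n\mathbb Z$, so the last block forces $\ell(\tau)=0$. If $k\neq0$, its last non-zero entry is then divisible by $b$, which is impossible since $|k_j|<b$. Thus $\tau=0$, and then $\xi=0$.

*The estimate.* Below, constants are independent of $b$. Reading off the first block of $\Phi$, and then the others, gives
$$|\tau|\le\frac{1}{bn^2}\,|d\Phi(\xi,\tau)|,\qquad|\xi|\le Cn\,|d\Phi(\xi,\tau)|\tag{$*$}$$
for every tangent vector $(\xi,\tau)$. In particular, $\Phi$ is a diffeomorphism onto an open subset of $S^{m+q}$.

Define $F_b=F\circ\Phi^{-1}$ on this subset and $F_b=\infty$ elsewhere. This map is smooth. It is the composite of $F$ with a collapse map $S^{m+q}\to \overline Q/\partial Q$ of degree $\pm1$. After a reflection of the domain if necessary, it represents $[F]$.

By $(*)$, for a unit tangent vector $v$ we have
$$dF_b(v)=\partial_xF(\xi)+\partial_tF(\tau),$$
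where the first term is $O(n)$ and the second is $O(1/(bn^2))$. Expand $dF_b(v_1)\wedge dF_b(v_2)\wedge dF_b(v_3)$ into eight terms. The term with three factors $\partial_xF(\xi_i)$ vanishes by the rank hypothesis. Every other term is $O\big(n^2/(bn^2)\big)$. Hence $\operatorname{Dil}_3F_b=O(1/b)$, which tends to zero. ∎

## 4. Proofs of the theorems

*Proof of Theorem B.* Take $Y$, $g$ and $h$ from §2, and put
$$s=p,\qquad m=3p-2,\qquad q=p+N-3.$$
The class $\gamma=\Sigma^{N-3}(g\circ\Sigma^ph)$ is non-zero by Lemma 1.

Since $\dim Y=p+1\le s+2$, Lemma 2 lets us assume that each slice $g_t$ omits some $y_i$. The same then holds for the slices $g_t\circ h$ of $g\circ\Sigma^ph$. View this map as defined on $[0,1]^m\times\Delta^s$, and extend it by $\infty$ to $\mathbb R^m\times\mathbb R^s$.

By Lemma 3, $\gamma$ has a smooth compactly supported representative on $\mathbb R^m\times\mathbb R^q$ with rank at most 2 along $\mathbb R^m$. The inequality $m>2q$ is exactly the hypothesis $p>2N-4$, so Lemma 4 applies. ∎

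*Proof of Theorem A.* For $N\ge3$, apply Theorem B to the infinitely many primes $p>2N$. For $N=2$, every smooth map to $S^2$ has 3-dilation zero. By the Hopf fibration and (F1), $\pi_{2p}(S^2)\cong\pi_{2p}(S^3)\ne0$ for every odd prime $p$. ∎

**Remarks.**

1. The order of $\gamma$ is a power of $p$. Indeed, $\gamma$ is the image of $[h]$ under a homomorphism, and the homotopy groups of $Y$ are finite $p$-groups by Serre's theory. In contrast, any suspension of a class in $\pi_m(S^2)$ with $m\ge3$ has order at most 2, as the suspended Hopf map does. So the classes in Theorem B cannot be obtained by suspension from $S^2$.

2. Our dimensions $M=N+4p-5$ are sparser than the arithmetic progression obtained in [G1]. The classes used there are also covered by Lemma 4, since a suspension of a map to $S^2$ has a representative satisfying its rank hypothesis. Their non-triviality is what requires the deeper topology.
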